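\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\findcell}{{\tt Find-Cell}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{A Nearly Optimal Partitioning Oracle for Bounded-Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partitioning oracle gives local access to a partition of an $n$-vertex graph into small connected parts, with at most $\eps n$ edges between the parts. For bounded-degree graphs of treewidth $h$, Edelman, Hassidim, Nguyen, and Onak (2011) gave an oracle that makes $\tilde O(\eps^{-12h-21})$ queries to the graph per answer. Kumar, Seshadhri, and Stolman (2021) obtained $\poly(1/\eps)$ queries for all bounded-degree minor-free graphs, with an exponent in the thousands.

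We construct an oracle for graphs of treewidth $h$ and maximum degree $d$ that makes $\poly(d,h)\cdot\tilde O(1/\eps)$ queries and returns parts of size $O(dh/\eps)$. The dependence on $\eps$ is optimal up to logarithmic factors, already for forests. By a different method, we also reduce the query complexity for all bounded-degree minor-free graphs to $\tilde O(\eps^{-12})$.

As a consequence, outerplanarity, being series-parallel, and having treewidth at most $h$ can be tested in bounded-degree graphs with $\tilde O(\eps^{-2})$ queries.
\end{abstract}

\section{Introduction}

A bounded-degree graph of bounded treewidth falls apart into pieces of size $O(1/\eps)$ after the removal of $\eps n$ suitable edges. We ask how much of the graph one must inspect to find the piece containing a given vertex, if the answers for different vertices have to be consistent. We show that it suffices to inspect a region only polylogarithmically larger than this size bound.

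\paragraph{Bounded Treewidth.}
A \emph{tree decomposition} of $G=(V,E)$ is a tree whose nodes carry subsets of $V$, called \emph{bags}. The bags containing any given vertex must form a nonempty subtree, and the two endpoints of each edge must share a bag. The \emph{treewidth} of $G$ is the least $h$ for which there is a tree decomposition with bags of size at most $h+1$.

\paragraph{The Bounded-Degree Model.}
We work in the model of Goldreich and Ron~\cite{GR02}. The input is a simple graph on $n$ vertices with distinct, comparable labels, and all degrees are at most a known $d\ge2$. One query returns either the degree of a vertex or its $j$-th neighbor.

\paragraph{Partitioning oracles.}
Given a vertex, a \emph{partitioning oracle} returns the part containing it in a partition that is determined by the graph and the oracle's random bits. The parts must be small. If the graph belongs to a prescribed family, then few edges may be \emph{cut}, that is, join different parts.

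Hassidim, Kelner, Nguyen, and Onak~\cite{HKNO09} introduced these oracles. Their oracle for minor-free graphs has query complexity exponential in $\poly(1/\eps)$. Edelman, Hassidim, Nguyen, and Onak~\cite{EHNO11} gave the first polynomial bound for treewidth $h$. Their parts have size $k=O(d^5h^{O(h)}\eps^{-3}\log(d/\eps))$, and each answer takes $O(dk^{4h+7})$ queries.

For minor-free graphs, Levi and Ron~\cite{LR15} reached a quasi-polynomial bound, and Kumar, Seshadhri, and Stolman~\cite{KSS21} reached $\poly(d/\eps)$. The latter exponent is an absolute constant, but a large one: the oracle is built on a diffusion truncated at $d^{-60}\eps^{3000}$, and its running time bound is a polynomial in the reciprocal of this number. Later work lowered the exponent for a relaxed kind of oracle~\cite{LS21} and shortened the random seed~\cite{KLS26}. To our knowledge, \cite{EHNO11} and \cite{KSS21} remain the best query bounds for bounded treewidth.

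\paragraph{Our Main Result.}
We bring the exponent of $1/\eps$ down to one, and we keep the dependence of the query complexity on the treewidth polynomial.

\begin{theorem}\label{thm:main}
There is an oracle that, given $d\ge 2$, $h\ge1$, $\eps\in(0,1/2)$, and query access to a graph $G=(V,E)$ of maximum degree at most $d$, gives access to a function $f:V\to2^V$ with the following properties.
\begin{enumerate}
\item The sets $f(v)$ form a partition of $V$ into connected sets, and $v\in f(v)$ for all $v$.
\item Every part has size at most $k=O(dh/\eps)$.
\item If $G$ has treewidth at most $h$, then with probability at least $9/10$, at most $\eps n$ edges are cut.
\item Each answer takes
$$O\left(\frac{d^6h^5\log^5(dh/\eps)}{\eps}\right)$$
queries to $G$, and time $2^{O(h)}\poly(d)\cdot\tilde O(\eps^{-2})\cdot\log(Q+2)$, where $Q$ is the number of earlier calls.
\item The function $f$ is determined by $G$ and the random bits. It does not depend on the calls made.
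\end{enumerate}
\end{theorem}

Claims 1, 2, 4, and 5 hold for every input graph and every outcome of the random bits. For fixed $d$ and $h$, the query bound is tight up to the logarithmic factor. We have not determined the right dependence on $d$ and $h$.

\begin{theorem}\label{thm:lower}
Let $\eps\le1/16$. Suppose an oracle satisfies Claims 1, 3, and 5 for forests of maximum degree $d$, has parts of size at most $k$, and makes at most $q$ queries per answer, with $k$ and $q$ independent of $n$. Then $k=\Omega(d/\eps)$ and $q=\Omega(d/\eps)$.
\end{theorem}

Our last result improves on \cite{KSS21} for every excluded minor. We do not claim that its exponent is optimal.

\begin{theorem}\label{thm:minor}
For every fixed graph $F$, there is an oracle that satisfies Claims 1 and 5, has parts of size $\tilde O(d^4/\eps^4)$, and makes $\tilde O(d^{13}/\eps^{12})$ queries per answer. If $G$ has no $F$-minor, then with probability at least $9/10$, at most $\eps n$ edges are cut.
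\end{theorem}

\paragraph{Applications.}
We plug our oracle into the reductions of \cite{HKNO09}. Here $d$ and $h$ are constants.
\begin{itemize}
\item {\bf Testing minor-closed properties:} Let $\mathcal F$ be a minor-closed family of treewidth at most $h$ that contains the one-vertex graph and is closed under disjoint unions. With $\tilde O(\eps^{-2})$ queries, one can distinguish members of $\mathcal F$ from graphs that need at least $\eps dn$ edge changes to become members. Run the oracle with parameter $\eps/4$. For a member, all parts are in $\mathcal F$, and with probability $9/10$ at most $\eps dn/4$ edges are cut. For a far graph, either at least $\eps dn/2$ edges are cut, or the parts outside $\mathcal F$ contain at least $\eps n$ vertices. Now $O(1/\eps)$ random vertices $v$ tell the cases apart. Indeed, the number of edges leaving $f(v)$, divided by $2d|f(v)|$, lies in $[0,1]$, and its mean is the number of cut edges divided by $dn$.

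\item {\bf Constant-time approximation algorithms:} In graphs of treewidth $h$, the sizes of a maximum matching, a minimum vertex cover, and a minimum dominating set can be estimated to within $\eps n$ with $\tilde O(\eps^{-3})$ queries. Deleting an edge changes each of them by at most one, so it suffices to solve the problem on the parts of $O(\eps^{-2})$ random vertices.
\end{itemize}

\subsection{Overview of Our Techniques}

Like \cite{EHNO11}, we cover the graph by small sets with boundaries of bounded size. There, every vertex searches for such a set by brute force, and the oracle then lists all vertices whose sets cover the queried one. We use far fewer sets, and we never search for the sets that cover a vertex. Below, $d$ and $h$ are constants.

First we mark about $\eps n$ random vertices, and we let each vertex point toward its nearest mark. Computing one pointer takes $\tilde O(1/\eps)$ queries. However, the searches started inside a set can leave it only through its boundary. So all pointers in a set of size $\tilde O(1/\eps)$ with a bounded boundary can be computed with $\tilde O(1/\eps)$ queries in total.

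Next we cut the Euler tours of the pointer forest into \emph{cells}. Each cell fits inside a small set with a bounded boundary, its \emph{cluster}, which a local flow computation finds. The tours enter any such set only a bounded number of times, and this implies that the set meets only logarithmically many cells. A graph of bounded treewidth can be partitioned into few such sets. Hence there are few cells, and their clusters have a small total boundary. This is the only place where the cut bound for the clusters needs the treewidth.

Finally, we turn the clusters into a partition. Cutting all cluster boundaries would work, but an edge cannot cheaply find all clusters that it bounds. We say that a cell \emph{sees} the cells of the vertices in its cluster. Each edge then consults only the cells reached from its endpoints in two steps of seeing. A short induction shows that this already leaves small components.

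For minor-free graphs, we observe that a random walk of length $t$ has entropy $O(\log t)$. Walks from adjacent vertices therefore have similar distributions on average, and correlated sampling rounds these distributions to a partition.

\paragraph{Note:} Several ingredients are known. Shortest-path trees around random centers appear in local algorithms such as \cite{LL18}, and the first part of Lemma~\ref{lem:gate} is standard in compact routing~\cite{ABLP90}. Lemma~\ref{lem:flow} is a simple case of local flow-based clustering~\cite{OZ14}. Our cells are subtrees of a treap~\cite{SA96}. Lemma~\ref{lem:partition} is a routine separator argument, and shrinking the parts of an oracle afterwards is also standard; see \cite{BKS21} for bounded treewidth. The entropy argument of Lemma~\ref{lem:entropy} comes from \cite{KV83,BDKY15}, and Lemma~\ref{lem:clocks} from \cite{KT02,BNS13}. Yoshida~\cite{Y26} recently used endpoint probabilities of walks to partition arbitrary bounded-degree graphs, at a query cost that grows with $n$.

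\section{Definitions}

For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$, and let $N(S)$ be the set of their endpoints outside $S$. To \emph{read} a vertex is to obtain its whole adjacency list, which takes $O(d)$ queries. During one call to the oracle, we store what we have read, so no vertex is read twice. As in \cite{EHNO11}, a random real is a unit-cost object, and the random values attached to vertices and edges are generated on first use and kept in a dictionary.

\begin{definition}
Let $w=4d(h+1)$, let $K$ be a positive integer, and let $Z\subseteq V$ be a set of \emph{marked} vertices. The \emph{cost} of $S\subseteq V$ is
$$c(S)=|\partial S|+|S\cap Z|+|S|/K.$$
We call $S$ \emph{cheap} if $c(S)\le w$. A set is \emph{enclosable} if it is contained in a cheap set.
\end{definition}

A cheap set has at most $wK$ vertices. Every single vertex is cheap, since $d+2\le w$.

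\section{Cheap Sets}

\subsection{A Partition into Few Cheap Sets}

\begin{lemma}\label{lem:partition}
Suppose that $G$ has treewidth at most $h$ and that $\mu:=|Z|+n/K\ge w$. Then $V$ can be partitioned into at most $13\mu/w$ cheap sets.
\end{lemma}

\begin{proof}
Take a rooted tree decomposition with bags of size at most $h+1$. By duplicating bags, we may assume that every node has at most two children, and that each vertex is assigned to a node whose bag contains it, with at most one vertex per node. Give a node weight $1+1/K$ if its vertex is marked, $1/K$ if its vertex is unmarked, and $0$ if it has no vertex. The total weight is $\mu$.

Go through the nodes from the leaves up. Select a node if its subtree, without the subtrees of nodes selected earlier, weighs more than $w/2$. This selects at most $2\mu/w$ nodes. Then also select the lowest common ancestor of every pair of selected nodes. The total number $s$ of selected nodes is at most $4\mu/w$.

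Split the tree into \emph{pieces}: the individual selected nodes, and the components that remain after deleting them. There are at most $s+(2s+1)\le13\mu/w$ pieces. A selected node has weight at most $2$ and is incident to at most three tree edges. Any other piece has weight at most $w/2$. At most two tree edges leave it, because two edges leaving downward would place a lowest common ancestor inside it.

Let $S$ be the set of vertices assigned to a piece, and let $xy\in\partial S$. The bags containing $x$ and those containing $y$ form two intersecting subtrees, whose union has nodes both inside and outside the piece. So some tree edge leaving the piece has $x$ in both of its bags, or $y$ in both of its bags. Each tree edge accounts in this way for at most $d(h+1)=w/4$ edges of $\partial S$. Therefore $c(S)\le\max\{3w/4+2,\ w/2+w/2\}=w$.
\end{proof}

Given the tree decomposition, the proof constructs the partition in time polynomial in $h$ and linear in the size of the decomposition.

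\subsection{Finding a Cheap Superset}

By submodularity, the supersets of $X$ of minimum cost are closed under intersection. We write $A(X)$ for the smallest of them. Thus $X$ is enclosable if and only if $A(X)$ is cheap.

\begin{lemma}\label{lem:flow}
Let $X$ grow from the empty set by one vertex at a time. There is a deterministic algorithm that, after each insertion, either returns $A(X)$ or correctly reports that $X$ is not enclosable and stops. In total it reads at most $wK$ vertices and takes $\tilde O(dw^2K^2)$ time.
\end{lemma}

\begin{proof}
Give each edge of $G$ capacity $K$ in both directions. Join a source to each vertex of $X$ by an arc of infinite capacity. Join each vertex to a sink by an arc of capacity $K+1$ if the vertex is marked, and $1$ otherwise. The cut whose source side contains exactly the vertices of $S\supseteq X$ has capacity $K\cdot c(S)$.

We maintain an integral flow, which stays feasible when $X$ grows. After each insertion, we augment by one unit as long as possible. If the value exceeds $wK$, then $X$ is not enclosable and we stop. If no augmenting path exists, then the vertices reachable in the residual network form the smallest minimum cut, which is $A(X)$.

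The search for an augmenting path ends at the first vertex whose sink arc is unsaturated, so it reads only vertices with saturated sink arcs. The flow on a sink arc never decreases. Hence at most $wK$ vertices are ever read. There are $O(wK)$ searches, and each takes $\tilde O(dwK)$ time.
\end{proof}

\section{Cells}\label{sec:cells}

We now fix the parameters. Let $\lambda$ be the least positive integer such that
\begin{equation}\label{eq:param}
2^\lambda\ge\frac{1600\,d\,w^4K^3}{\eps},\qquad\mbox{where}\quad K=\left\lceil\frac{2000\,w\lambda}{\eps}\right\rceil .
\end{equation}
Then $\lambda=O(\log(dh/\eps))$. Set $L=\lambda K$ and $D=2w\lambda$. Mark each vertex independently with probability $1/K$. Throughout this section, we assume that every connected component of $G$ has more than $wL$ vertices.

\subsection{A Forest of Shortest Paths}

For a vertex $v$, order the vertices of its component by distance from $v$, breaking ties by label. Let $R(v)$ consist of the first $L$ of them. Breadth-first search finds $R(v)$, together with all shortest paths from $v$ to its members, while reading only vertices of $R(v)$.

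\begin{lemma}\label{lem:gate}
If $u\in R(v)$ and $b$ lies on a shortest path from $v$ to $u$, then $u\in R(b)$. Consequently, every cheap set $S$ satisfies
$$\Bigl|\bigcup\nolimits_{v\in S\cup N(S)}R(v)\Bigr|\le wL.$$
\end{lemma}

\begin{proof}
Suppose that $y$ precedes $u$ in the order of $b$. Then
$$\dist(v,y)\le\dist(v,b)+\dist(b,y)\le\dist(v,b)+\dist(b,u)=\dist(v,u).$$
If equality holds throughout, then $y$ has a smaller label than $u$. So $y$ also precedes $u$ in the order of $v$, which proves the first statement.

If $v\in S$ and $u\in R(v)\setminus S$, then a shortest path from $v$ to $u$ contains some $b\in N(S)$. The union is therefore contained in $S\cup\bigcup_{b\in N(S)}R(b)$. This set has size at most $|S|+L|\partial S|\le L\cdot c(S)$.
\end{proof}

Call $v$ \emph{lost} if $R(v)$ contains no marked vertex. Otherwise, let $z(v)$ be the first marked vertex in the order of $v$. If $v$ is neither lost nor marked, its \emph{parent} is the neighbor of smallest label on a shortest path from $v$ to $z(v)$. By Lemma~\ref{lem:gate}, the parent is not lost, and it is closer to $Z$ than $v$ is. We obtain a forest on the vertices that are not lost, and its roots are the marked vertices. The parent and the children of $v$ can be found by computing $R(y)$ for $y=v$ and for all neighbors $y$ of $v$.

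\subsection{Cutting the Tours into Cells}

The \emph{tour} of a tree in this forest is the depth-first walk that starts and ends at the root and takes children in order of their labels. A \emph{position} is one visit to a vertex; it is specified by the vertex and the number of its children already visited. A \emph{step} is the move between two consecutive positions. Each forest edge gives exactly one step in each direction. The parent and children of a vertex determine its positions and the steps into and out of each of them.

A \emph{segment} is a nonempty set of consecutive positions of one tour. We call a segment $\sigma$ enclosable if its set of vertices is enclosable, and we write $A(\sigma)$ for $A$ of that set. An enclosable segment walks in a tree with at most $wK$ vertices, so it has fewer than $2wK$ positions.

Give every ordered pair of adjacent vertices, and hence every step, a uniformly random \emph{priority} in $(0,1)$. The priorities are independent of each other and of $Z$.

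\begin{definition}
The \emph{span} of a step $s$ is the longest segment that contains both positions of $s$ and in which $s$ is the step of highest priority. A step is a \emph{break} if its span is not enclosable. The \emph{cells} are the segments obtained by cutting the tours at all breaks. If $v$ is not lost, its \emph{home} $J(v)$ is the cell containing the first position of $v$.
\end{definition}

Every cell $J$ is enclosable. This is clear if $J$ is a single position. Otherwise, the step of highest priority in $J$ is not a break, and its span contains $J$. We call the cheap set $A(J)$ the \emph{cluster} of $J$. Note that $v\in A(J(v))$.

\subsection{Finding the Home of a Vertex}

\begin{algorithm}[ht]
\caption{Procedure \findcell($v$), for a vertex $v$ that is not lost}
$\sigma:={}$the segment consisting of the first position of $v$\;
\While{\rm some step has exactly one position in $\sigma$}{
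Let $s$ be the step of lowest priority among these (there are at most two)\;
Extend $\sigma$ across $s$, and then onward in the same direction across steps of priority lower than that of $s$, as far as possible. After each new position, test enclosability\;
\If{\rm a test fails}{\Return $\sigma$ as it was before this extension\;}
}
\Return $\sigma$\;
\end{algorithm}

\begin{lemma}\label{lem:findcell}
Procedure \findcell{} returns $J(v)$. The cell and its cluster can be computed by reading at most $3wL$ vertices, in $\tilde O(dw^2L^2)$ time.
\end{lemma}

\begin{proof}
At the start of each iteration, $\sigma$ is enclosable, and every step with exactly one position in $\sigma$ has higher priority than all steps inside $\sigma$. Given this, a completed extension is exactly the span of $s$, so the invariant is preserved. The invariant also implies that the span of each step inside $\sigma$ is contained in $\sigma$. Hence $\sigma$ contains no break.

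If a test fails, then $s$ is a break. The step on the other side of $\sigma$, if there is one, has a span that contains the span of $s$, so it is a break too. Thus the returned segment is a cell. The same holds if the loop ends, because then $\sigma$ is a whole tour.

The tested vertex sets increase, so one run of the algorithm of Lemma~\ref{lem:flow} performs all the tests. We compute the parent and children of a vertex only after it has passed its test. Let $X$ be the last set that passed, and let $S=A(X)$. We need $R(y)$ only for $y\in S\cup N(S)$. By Lemma~\ref{lem:gate}, these $O(wK)$ searches together read at most $wL$ vertices, and each takes $\tilde O(dL)$ time. A second use of Lemma~\ref{lem:flow} gives the cluster.
\end{proof}

\subsection{Few Cells Meet a Cheap Set}

\begin{lemma}\label{lem:few}
Fix $Z$ and a cheap set $S$. Let $Y(S)$ be the number of cells that contain a position of a vertex of $S$. Over the choice of the priorities,
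$$\E[Y(S)]\le D\qquad\mbox{and}\qquad\Pr[Y(S)>D]\le4w^2K\,2^{-\lambda}.$$
\end{lemma}

\begin{proof}
A \emph{run} is a maximal segment whose vertices all lie in $S$. A run begins either at the start of a tour, whose root is then in $S\cap Z$, or just after a step that enters $S$. Each edge of $\partial S$ gives at most one such step. So there are at most $|S\cap Z|+|\partial S|\le w$ runs. They do not depend on the priorities.

Every run is enclosable. Hence the span of a break inside a run extends past one end of the run. When the priorities in the run are scanned from that end, the break is a \emph{record}: its priority exceeds all earlier ones. The run therefore meets at most $1+U+U'$ cells, where $U$ and $U'$ count the records from its two ends.

In a sequence of $m$ independent uniform values, the $i$-th is a record with probability $1/i$, and these events are independent. So
$$\E[2^U]=\prod_{i=1}^m(1+1/i)=m+1\le2wK.$$
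By Jensen's inequality and (\ref{eq:param}), $\E[U]\le\log_2(2wK)\le\lambda-1$. By Markov's inequality, $\Pr[U\ge\lambda]\le2wK\,2^{-\lambda}$. The same bounds hold for $U'$. Summing over the runs gives both statements.
\end{proof}

\section{The Partitioning Oracle (Proof of Theorem~\ref{thm:main})}

We first define a partition into \emph{preliminary parts} of size at most $wL$. We then show that it cuts few edges and can be computed locally. At the end, we shrink the parts.

Every connected component of $G$ with at most $wL$ vertices is a preliminary part. The oracle recognizes this case by reading at most $wL$ vertices. Such components contribute no cut edges, so until the last step we ignore them and use the setting of Section~\ref{sec:cells}.

A cell $J$ \emph{sees} the homes of all vertices of $A(J)$ that are not lost. It is \emph{overloaded} if it sees more than $D$ cells. Let $\cV(J)$ be the set of cells that $J$ sees if $J$ is not overloaded, and let $\cV(J)=\emptyset$ otherwise. A vertex is \emph{discarded} if it is lost or its home is overloaded. For every other vertex $x$, define
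$$\cW(x)=\bigcup_{I\in\cV(J(x))}\cV(I).$$

\begin{algorithm}[ht]
\caption{\tt Global-Partitioning}\label{alg:global}
Delete every edge that has a discarded endpoint\;
Delete every other edge $xy$ such that $xy\in\partial A(I)$ for some $I\in\cW(x)\cup\cW(y)$\;
Output the connected components of the remaining graph as preliminary parts\;
\end{algorithm}

\begin{lemma}\label{lem:contain}
If $v$ is not discarded, then the preliminary part of $v$ is contained in $A(J(v))$.
\end{lemma}

\begin{proof}
Let $I=J(v)$, and let $v=x_0,x_1,x_2,\ldots$ be a path of undeleted edges. None of its vertices is discarded. We show by induction on $i$ that
$$x_i\in A(I)\qquad\mbox{and}\qquad v\in A(J(x_i)).$$
Both statements hold for $i=0$. Suppose that they hold for all $j<i$. Then for each $j<i$, we have $I\in\cV(J(x_j))$, and therefore $\cV(I)\subseteq\cW(x_j)$. It follows that none of the first $i$ edges of the path lies on the boundary of the cluster of a cell in $\cV(I)$.

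We apply this twice. Since $I\in\cV(I)$ and $v\in A(I)$, we get $x_i\in A(I)$. This in turn gives $J(x_i)\in\cV(I)$. Since $x_i\in A(J(x_i))$, following the path backward gives $v\in A(J(x_i))$.
\end{proof}

\begin{lemma}\label{lem:cut}
If $G$ has treewidth at most $h$, then the expected number of edges deleted by Algorithm~\ref{alg:global} is at most $\eps n/20$.
\end{lemma}

\begin{proof}
A vertex $v$ is lost with probability $(1-1/K)^L\le e^{-\lambda}\le\eps/(100d)$. Now fix a set $Z$ for which $v$ is not lost. The home of $v$ is one of at most $(2wK)^2$ enclosable segments $\sigma$ that contain the first position of $v$. These segments and the sets $A(\sigma)$ do not depend on the priorities. If $J(v)$ is overloaded, then $Y(A(\sigma))>D$ for one of them. By Lemma~\ref{lem:few} and (\ref{eq:param}), this has probability at most $16w^4K^32^{-\lambda}\le\eps/(100d)$. So Step 1 deletes at most $\eps n/50$ edges in expectation.

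Every edge deleted in Step 2 lies in $\partial A(I)$ for a cell $I$, and $|\partial A(I)|\le w$. To count the cells, fix $Z$ again. We have $\mu=|Z|+n/K\ge w$, because $n>wL$. Lemma~\ref{lem:partition} gives a partition into at most $13\mu/w$ cheap sets, chosen without regard to the priorities. By Lemma~\ref{lem:few}, the expected number of cells is at most $13\mu D/w$. Since $\E[\mu]=2n/K$, the expected number of edges deleted in Step 2 is at most
$$13D\cdot\frac{2n}{K}=\frac{52\,w\lambda\,n}{K}\le0.026\,\eps n.$$
The two bounds add up to less than $\eps n/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the local simulation of Algorithm~\ref{alg:global}. Given a cell $J$ and its cluster, we compute $\cV(J)$ as follows. We determine which vertices of $A(J)$ are lost; by Lemma~\ref{lem:gate}, this reads at most $wL$ vertices. We then go through the other vertices of $A(J)$, and call \findcell{} on each one whose first position is not in a cell that we have already found. If $D+1$ cells turn up, we stop, since $J$ is overloaded. By Lemma~\ref{lem:findcell}, we obtain $\cV(J)$ and the clusters of its members by reading $O(DwL)$ vertices.

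On a query $v$, we first check whether $v$ is discarded. If it is, its preliminary part is $\{v\}$. Otherwise, let $I=J(v)$. We compute $\cV(I)$, then $\cV(J)$ for each $J\in\cV(I)$, and then $\cV(J')$ for each member $J'$ of one of these sets. Every vertex $x\in A(I)$ is either lost or has its home in $\cV(I)$. So we now know whether $x$ is discarded, and if it is not, we know $\cW(x)$ and the clusters of its members. This determines which edges inside $A(I)$ are deleted. By Lemma~\ref{lem:contain}, it also determines the preliminary part of $v$.

We compute $O(D^2)$ sets $\cV(\cdot)$, so the number of queries is
$$O(d\cdot D^3wL)=O(d\,w^4\lambda^4K)=O(d\,w^5\lambda^5/\eps).$$
This is the query bound of Claim 4. The time is $\tilde O(D^3dw^2L^2)=\poly(d,h)\cdot\tilde O(\eps^{-2})$, times the cost of a dictionary operation.

It remains to shrink the parts. Let $K'=\lceil13/\eps\rceil$ and $k=5wK'$. A preliminary part $C$ with $|C|\le k$ is kept. For a larger one, we use the deterministic algorithm of \cite{BDDFLP16} on $G[C]$. In time $2^{O(h)}|C|$, it either reports that the treewidth exceeds $h$ or returns a tree decomposition with bags of size at most $5(h+1)$. In the first case, we split $C$ into single vertices. In the second, we apply Lemma~\ref{lem:partition} to $G[C]$ with no marked vertices, with $K'$ in place of $K$, and with $5h+4$ in place of $h$ (so $5w$ replaces $w$). This gives at most $13|C|/(5wK')$ sets, each with at most $k$ vertices and at most $5w$ boundary edges in $G[C]$. At most $13|C|/(2K')\le\eps|C|/2$ edges run between them. Their connected components are the final parts.

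We perform this step on $G[C]$ with its vertices sorted by label, so all vertices of $C$ obtain the same result. The step needs no further queries. Claims 1, 2, 4, and 5 follow. If $G$ has treewidth at most $h$, then the shrinking cuts at most $\eps n/2$ edges in total. By Lemma~\ref{lem:cut} and Markov's inequality, Algorithm~\ref{alg:global} deletes at most $\eps n/2$ edges with probability at least $9/10$. This proves Claim 3.
\end{proof}

\section{A Lower Bound (Proof of Theorem~\ref{thm:lower})}

\begin{proof}
Let $\ell=\lfloor1/(8\eps)\rfloor\ge2$. A \emph{spider} consists of a center and $d$ paths of $\ell$ vertices each, with one end of each path joined to the center. Let $G$ be a disjoint union of many spiders, with uniformly random labels.

Suppose that the part of a center contains at most $d\ell/2$ vertices of its spider. Then at least $d/2$ of the paths are not fully contained in this part, so the spider has at least $d/2\ge2\eps(d\ell+1)$ cut edges. Therefore, whenever at most $\eps n$ edges are cut, at least half of the centers have parts with more than $d\ell/2$ vertices of their own spider. In particular, $k>d\ell/2$.

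Call the oracle on a random center. With probability at least $9/20$, the answer contains more than $d\ell/2$ vertices of that center's spider. At most $2q+1$ labels occur in the call, the queries, and their results. Conditioned on all of these, any other label belongs to the spider with probability at most $(d\ell+1)/(n-2q-1)$. The answer has at most $k$ labels, so the probability that it includes such a label from the spider tends to $0$ as $n$ grows. Hence $2q+1>d\ell/2$, and $q=\Omega(d/\eps)$.
\end{proof}

\section{Minor-Free Graphs (Proof of Theorem~\ref{thm:minor})}

This section is independent of Sections 3--5. Alon, Seymour, and Thomas~\cite[Proposition 4.1]{AST90} showed that for every $\kappa\ge1$, one can delete $O_F(n/\sqrt\kappa)$ vertices from an $F$-minor-free graph so that all remaining components have size at most $\kappa$. We use only the following consequence.
\begin{quote}
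$(\ast)$ For every $\delta\in(0,1]$, there is a partition of $G$ into sets of size at most $\kappa(\delta)=O_F(d^2/\delta^2)$ that cuts at most $\delta n$ edges.
\end{quote}

Consider the walk that moves along each incident edge with probability $1/(2d)$ and otherwise stays in place. Its transition matrix $M$ is symmetric. Let $p_t(v)$ be its distribution after $t$ steps from $v$, and let $X_0,X_1,\ldots$ be the walk from a uniformly random vertex. This walk crosses a cut edge of the partition in $(\ast)$ during the first $t$ steps with probability at most $t\delta/d$. All norms below are $\ell_1$ norms.

\subsection{Two Lemmas}

\begin{lemma}\label{lem:entropy}
If $G$ satisfies $(\ast)$, then for every $t\ge1$,
$$\sum_{uv\in E}\|p_t(u)-p_t(v)\|^2=O\left(\frac{dn\log(dt)}{t}\right).$$
\end{lemma}

\begin{proof}
Let $H_t$ be the entropy of $X_t$ given $X_0$, in natural units. Apply $(\ast)$ with $\delta=t^{-2}$. The walk leaves its part with probability at most $1/t$. Given $X_0$, the vertex $X_t$ has at most $\kappa(\delta)$ possible values if the walk stays in its part, and at most $(d+1)^t$ in any case. Thus
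$$H_t\le\ln2+\ln\kappa(t^{-2})+\ln(d+1)=O(\log(dt)).$$

By stationarity, $\Delta_t:=H_{t+1}-H_t$ is the mutual information of $X_1$ and $X_{t+1}$ given $X_0$. By the data processing inequality, it is nonincreasing in $t$, so $\Delta_t\le H_t/t$. Write $a(v,u)=\|p_t(u)-p_{t+1}(v)\|^2$. Pinsker's inequality gives
$$\Delta_t=\frac1n\sum_{v,u}M(v,u)\,\mathrm{KL}\bigl(p_t(u)\,\big\|\,p_{t+1}(v)\bigr)\ge\frac1{2n}\sum_{v,u}M(v,u)\,a(v,u).$$
For adjacent $v$ and $u$, we have $\|p_t(u)-p_t(v)\|^2\le2a(v,u)+2a(v,v)$. Sum this over ordered adjacent pairs with weight $1/(2d)$, and use $\deg(v)/(2d)\le M(v,v)$. We obtain $\frac1d\sum_{uv\in E}\|p_t(u)-p_t(v)\|^2\le4n\Delta_t$.
\end{proof}

Let $e_i$ be independent exponential random variables of mean $1$, indexed by a finite set. A nonzero, nonnegative vector $\nu$ \emph{selects} the index $i$ that minimizes $e_i/\nu_i$.

\begin{lemma}\label{lem:clocks}
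Vectors $\nu$ and $\nu'$ select different indices with probability at most $\|\nu-\nu'\|/\|\nu\|$.
\end{lemma}

\begin{proof}
Let $B=\sum_j\max(\nu_j,\nu'_j)$, so that $B\ge\|\nu\|$. If $\nu_i,\nu'_i>0$, then both vectors select $i$ with probability
$$\Bigl(\sum\nolimits_j\max(\nu_j/\nu_i,\ \nu'_j/\nu'_i)\Bigr)^{-1}\ge\min(\nu_i,\nu'_i)/B.$$
Summing over $i$, they agree with probability at least $1-\|\nu-\nu'\|/B$.
\end{proof}

\subsection{The Oracle}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
We choose $\delta$, $\tau=2^m$ with $m\ge1$, and $r\ge\kappa(\delta)$ at the end. Put $\kappa=\kappa(\delta)$, $\rho=1/(4\kappa)$, and $\Lambda=\ln(d\tau)$. Let $(\cdot)_+$ denote the positive part, taken coordinatewise. For $0\le j\le m$, define
$$x_j(v)=\bigl(p_{2^j}(v)-\rho\bigr)_+,\qquad b_j(v)=\bigl(1-2\|x_{j+1}(v)\|\bigr)_+\ \mbox{ for }j<m,\qquad b_m(v)=1.$$
Let $\nu(v)$ be the concatenation of the vectors $b_j(v)x_j(v)$, indexed by pairs $(j,y)$ with $y\in V$. A short walk thus gets weight only if the next longer one has spread out too much.

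We have $\|x_0(v)\|\ge1/2-\rho\ge1/4$. For the largest $j$ with $\|x_j(v)\|\ge1/4$, we have $b_j(v)\ge1/2$. Hence $\|\nu(v)\|\ge1/8$. Also, for any two families $(x_j)$ and $(x'_j)$ of vectors of norm at most $1$, with weights $b_j$ and $b'_j$ defined as above,
\begin{equation}\label{eq:lip}
\|b_jx_j-b'_jx'_j\|\le\|x_j-x'_j\|+2\|x_{j+1}-x'_{j+1}\|,
\end{equation}
where the last term is omitted for $j=m$.

The \emph{ideal color} of $v$ is the index that $\nu(v)$ selects, with the same variables $e_i$ used for all vertices. If $v$ has ideal color $(j,y)$, then by the symmetry of $M$, the distribution $p_{2^j}(y)$ gives $v$ mass more than $\rho$. So at most $4\kappa$ vertices share an ideal color.

Suppose that $G$ satisfies $(\ast)$. We bound the number of edges whose endpoints have different ideal colors. Let $B_j=\{v:\|x_j(v)\|<1/2\}$. If the walk from $v$ stays in its part of $(\ast)$ for $2^j$ steps with probability at least $3/4$, then $\|x_j(v)\|\ge3/4-\kappa\rho=1/2$. By Markov's inequality, $|B_j|\le4\cdot2^j\delta n/d$.

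For $j<m$, the $j$-th block of $\nu(u)-\nu(v)$ is zero unless $u$ or $v$ is in $B_{j+1}$. This leaves at most $2^{j+3}\delta n$ edges $uv$. Truncation does not increase distances, so by (\ref{eq:lip}), Lemma~\ref{lem:entropy}, and the Cauchy--Schwarz inequality, the norms of these blocks sum to
$$O\left(\sqrt{2^j\delta n}\cdot\sqrt{dn\Lambda/2^j}\right)=O\left(n\sqrt{\delta d\Lambda}\right).$$
For $j=m$, the same argument over all edges gives $O(dn\sqrt{\Lambda/\tau})$. By Lemma~\ref{lem:clocks}, the expected number of edges with different ideal colors is $O(nm\sqrt{\delta d\Lambda}+dn\sqrt{\Lambda/\tau})$.

The oracle works with estimates. Each vertex $v$ has its own random bits, independent of the $e_i$, that specify $r$ independent walks of length $\tau$ from $v$. Replacing each $p_{2^j}(v)$ by the empirical distribution of these walks at time $2^j$ gives vectors $\hat x_j(v)$ and $\hat\nu(v)$. The \emph{color} of $v$ is the index that $\hat\nu(v)$ selects, or a color of its own if $\hat\nu(v)=0$. Call $v$ \emph{wrong} if its color differs from its ideal color.

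Consider a coordinate with true value $p$ and estimate $\hat p$. The variance of $\hat p$ is at most $p/r$. At most $2/\rho$ coordinates have $p\ge\rho/2$, and by Cauchy--Schwarz their expected errors sum to at most $\sqrt{2/(\rho r)}$. If $p<\rho/2$, then the true truncated value is $0$, and
$$(\hat p-\rho)_+\le\frac{(\hat p-p)^2}{4(\rho-p)}\le\frac{(\hat p-p)^2}{2\rho}.$$
These coordinates contribute at most $1/(2\rho r)$ in expectation. Thus $\E\|\hat x_j(v)-x_j(v)\|=O(\sqrt{\kappa/r})$. By (\ref{eq:lip}) and Lemma~\ref{lem:clocks}, $v$ is wrong with probability $O(m\sqrt{\kappa/r})$.

The parts are the connected components of the color classes, except that a component with more than $8\kappa$ vertices is split into single vertices. More than half of the vertices of such a component are wrong. So the number of cut edges is at most the number of edges with different ideal colors, plus $3d$ times the number of wrong vertices. Its expectation is
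$$O\left(n\left(m\sqrt{\delta d\Lambda}+d\sqrt{\Lambda/\tau}+dm\sqrt{\kappa/r}\right)\right).$$
This is at most $\eps n/10$ for suitable $\tau=\tilde O(d^2/\eps^2)$, $1/\delta=\tilde O(d/\eps^2)$, and $r=\tilde O(d^2\kappa/\eps^2)$. Markov's inequality gives the bound on the cut, and $\kappa=\tilde O(d^4/\eps^4)$.

To answer a query $v$, the oracle runs breadth-first search from $v$ within its color class, and stops if it finds more than $8\kappa$ vertices. It computes $O(d\kappa)$ colors with $O(r\tau)$ queries each, for a total of $\tilde O(d^{13}/\eps^{12})$ queries. The partition depends only on $G$ and the random bits, and the bounds on part size and queries hold for every $G$.
\end{proof}

\end{document}
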